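\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmk}[thr]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathsf{U}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\ist}{\mathsf{ist}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\val}{\Downarrow}

\title{A short proof that setoids have W-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
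We give a short proof of Emmenegger's theorem that the category of setoids
in intensional Martin-L\"of type theory has initial algebras for polynomial
endofunctors. The hypotheses are unchanged: we use dependent W-types, but
neither identity types nor elimination into a universe. The proof consists
of three inductions on trees. The first yields the setoid of extensional
trees, the second evaluates such a tree in an arbitrary algebra, and the
third shows that every algebra morphism agrees with evaluation.
\end{abstract}

\maketitle

\section{Introduction}

Setoids make it possible to reason extensionally inside an intensional type
theory, and this note is about well-founded trees in that setting. In
Martin-L\"of type theory such trees are provided by W-types~\cite{ML84},
which correspond in category theory to initial algebras for polynomial
endofunctors~\cite{MP00}. Emmenegger~\cite[Theorem~4.20]{Emm21} proved that
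the category of setoids has these initial algebras, assuming only a unit
type, $\sum$-types, $\prod$-types and the dependent W-types of Petersson and
Synek~\cite{PS89}. We prove the same statement, under the same assumptions,
in Theorem~\ref{thm:init}.

We keep the algebra used in~\cite{Emm21}. Two trees match when their roots
are equal and their subtrees on equal branches match, and the algebra
consists of the trees that match themselves. The difficulty lies in
constructing a morphism from it to another algebra $(C,c)$. One would like
to set
\[
h(\wsup\,a\,f) \coloneqq c(a, h\circ f).
\]
But $c$ accepts only extensional functions. To write the right-hand side we
must already know that $h$ respects equality, and so we must compare the
results of different recursive calls.

In~\cite{Emm21} this is solved by means of telescopic functions. These are
functions on the setoid of immediate subtrees of a tree that are obtained by
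glueing a coherent family of telescopic functions one level further from the
root. The argument needs setoid families of subtrees and of coherent
families, glueing operations at two levels, and a proof that telescopic
functions can be transported along equalities of trees.

We use instead a relation $w\val x$ between a tree and a single element of
$C$, read ``$x$ is a value of $w$''. It is the displayed equation turned
into an inductive definition, and it carries no coherence data. One
induction, Lemma~\ref{lem:eval}, shows that a self-matching tree has a value
which equals every value of every tree matching it. The second half of this
statement is exactly the comparison of recursive calls that the first half
needs. A second induction shows that algebra morphisms send trees to their
values, and initiality follows. The setoid of trees itself needs only one
more induction, since symmetry and transitivity both follow from the
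Euclidean property. Thus three inductions replace the six in~\cite{Emm21},
and none of the structures listed in the previous paragraph is needed.

Defining a recursive function through its graph is an old method, familiar
from the set-theoretic recursion theorem, and we claim no novelty for it.
The closest use known to us is in Swan's construction of W-types with
reductions~\cite[Section~3.2]{Swa18}. There a partial equivalence relation
on trees is given by a dependent W-type, and the morphism out of the
quotient comes from an inductively defined relation with the target algebra.
That construction takes place in a $\Pi W$-pretopos, so it presupposes
extensional W-types. Graphs are also used to construct eliminators of
inductive-inductive types~\cite{KKL20} and to interpret syntax in
setoids~\cite{Pit26}. Our contribution is to show that this method proves
Emmenegger's theorem directly, within his weak type theory.

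Two earlier constructions are discussed in the introduction of~\cite{Emm21},
on which we rely for their description. Palmgren's, for which
see~\cite{Bre15}, eliminates from W-types into a universe. Van den
Berg's~\cite{vdB05} concerns exact completions of categories with finite
limits, a hypothesis that is not available for intensional types. Our proof
uses neither large elimination nor transitive closures of the subtree
relation. It also applies unchanged under Palmgren's hypotheses, see
Remark~\ref{rem:large}.

Section~\ref{sec:prelim} fixes the definitions. The algebra is constructed
in Section~\ref{sec:trees} and proved initial in Section~\ref{sec:init}.
The proof uses no result from~\cite{Emm21}. Unlike the proof given there,
it has not been machine-checked.

\section{Preliminaries}
\label{sec:prelim}

This section recalls the setting of~\cite{Emm21} and records two elementary
facts about equality of branches.

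\subsection{The type-theoretic setting}

We use intensional Martin-L\"of type theory in a logical
framework~\cite{NPS90}. The universe $\U$ of small types contains the unit
type and is closed under $\prod$-types, $\sum$-types and dependent W-types.
Judgemental equality is written $\equiv$, and $\eta$-conversion holds for
$\prod$-types only. Propositions are read as types. In particular ``there
is'' denotes a $\sum$-type, so witnesses are obtained by projection. There
are no identity types, and we eliminate only into families of small types.

\subsection{W-types and dependent W-types}

For $X:\U$ and $Y:X\to\U$, the W-type $\mathsf{W}_Y$ has a constructor
forming a \emph{tree} $\wsup\,x\,f$ from $x:X$ and $f:Y\,x\to\mathsf{W}_Y$.
Its eliminator is \emph{induction on trees}: to inhabit $M\,w$ for all $w$,
where $M:\mathsf{W}_Y\to\U$, it suffices to inhabit $M(\wsup\,x\,f)$ given a
term of $\prod_{y}M(f\,y)$. Discarding the inductive hypothesis, we may
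assume that any tree occurring in a small statement has the form
$\wsup\,x\,f$. The eliminator also gives the root $\node\,w$ and the function
of immediate subtrees $\ist_w$ of a tree $w$, with
\[
\node(\wsup\,x\,f)\equiv x
\qquad\text{and}\qquad
\ist_{\wsup\,x\,f}\equiv f.
\]

A dependent W-type is specified by a type of indices $I:\U$, small types of
nodes $N\,i$ for $i:I$, small types of branches $Br(i,n)$ for $n:N\,i$, and
arities $ar(i,n,b):I$ for $b:Br(i,n)$. It is the inductive family $D:I\to\U$
whose constructor is the right-to-left direction of
\begin{equation}\label{eq:dw}
D\,i\ \longleftrightarrow\
\sum_{n:N\,i}\ \prod_{b:Br(i,n)} D(ar(i,n,b)).
\end{equation}
The other direction is given by the eliminator, with the right-hand side as
motive. Ordinary W-types are the case where $I$ is the unit type. Apart from
that case, \eqref{eq:dw} is all we use about dependent W-types.

\subsection{Setoids and setoid families}

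A \emph{setoid} $X$ is a small type $|X|$ with a relation
${\approx}:|X|\to|X|\to\U$ and proofs that it is reflexive, symmetric and
transitive. We write $x:X$ for $x:|X|$. A function term $|X|\to|Y|$ is
\emph{extensional} if it preserves $\approx$. Function terms paired with a
proof of extensionality form a setoid $X\To Y$ under pointwise equality.
These are the hom-setoids of the category $\Std$ of setoids.

\begin{dfn}\label{def:fam}
A \emph{setoid family} $B$ over a setoid $A$ consists of a setoid $B\,a$ for
each $a:A$ and a function $B_\alpha:B\,a\To B\,a'$ for each
$\alpha:a\approx a'$, such that
\[
B_{\rho}\approx\id,\qquad
B_{\beta\cdot\alpha}\approx B_\beta\circ B_\alpha,\qquad
B_\alpha\approx B_{\alpha'}.
\]
Here $\rho$ is a proof by reflexivity, $\beta\cdot\alpha$ is a proof by
transitivity, and $\alpha,\alpha'$ are any two proofs of the same equality.

Elements of the setoids $B\,a$ are called \emph{branches}. Two branches
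$b:B\,a$ and $b':B\,a'$ are \emph{equal} if the following type is inhabited:
\[
b\doteq b'\ \coloneqq\ \sum_{\alpha:a\approx a'}B_\alpha\,b\approx b'.
\]
\end{dfn}

This is the usual equality on the total setoid of $B$. As with the displayed
setoids of~\cite{Pit26}, working with it lets us avoid naming proofs of
$a\approx a'$.

\begin{lmm}\label{lem:br}
Let $B$ be a setoid family over $A$.
\begin{enumerate}
\item\label{br:eq}
The relation $\doteq$ is an equivalence relation on branches. For
$b,b':B\,a$, we have $b\doteq b'$ if and only if $b\approx b'$.
\item\label{br:tr}
If $a\approx a'$, then for every $b:B\,a$ there is $b':B\,a'$ with
$b\doteq b'$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Reflexivity and transitivity follow from the first two laws in
Definition~\ref{def:fam}. By the first and third laws, $B_\alpha\approx\id$
for every $\alpha:a\approx a$, which gives the last claim. For symmetry, if
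$B_\alpha\,b\approx b'$ then
$B_{\alpha^{-1}}\,b'\approx B_{\alpha^{-1}\cdot\alpha}\,b\approx b$.

(2) Take $b'\coloneqq B_\alpha\,b$, where $\alpha:a\approx a'$.
\end{proof}

\subsection{Polynomial functors}

\begin{dfn}\label{def:poly}
Let $B$ be a setoid family over $A$. The endofunctor $\Pf_B$ of $\Std$ sends
a setoid $X$ to the type $\sum_{a:A}(B\,a\To X)$ with the equality
\[
(a,k)\approx(a',k')\ \coloneqq\
\sum_{\alpha:a\approx a'}k\approx k'\circ B_\alpha,
\]
and acts on functions by $(\Pf_B\,g)(a,k)\coloneqq(a,g\circ k)$. An
endofunctor is \emph{polynomial} if it is naturally isomorphic to some
$\Pf_B$.

An \emph{algebra} for an endofunctor $Q$ is a setoid $C$ with a function
$c:QC\To C$. A \emph{morphism} from $(C,c)$ to $(C',c')$ is a function
$g:C\To C'$ with $g\circ c\approx c'\circ Qg$. An algebra is \emph{initial}
if it has a morphism to every algebra, unique up to $\approx$.
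\end{dfn}

\begin{lmm}\label{lem:poly}
We have $(a,k)\approx(a',k')$ in $\Pf_BX$ if and only if $a\approx a'$ and
$k\,b\approx k'\,b'$ for all $b:B\,a$ and $b':B\,a'$ with $b\doteq b'$.
\end{lmm}

\begin{proof}
If $k\approx k'\circ B_\alpha$ and $B_{\alpha'}\,b\approx b'$, then
$k\,b\approx k'(B_\alpha\,b)\approx k'(B_{\alpha'}\,b)\approx k'\,b'$.
For the converse take $b'\coloneqq B_\alpha\,b$, where $\alpha:a\approx a'$.
\end{proof}

\section{The algebra of extensional trees}
\label{sec:trees}

From now on $B$ is a fixed setoid family over $A$. We write $\Pf$ for
$\Pf_B$, and $\T$ for the W-type of the type family $\lambda a.|B\,a|$ over
$|A|$. We first obtain a setoid $W$ from $\T$, and then lift $\wsup$ to an
algebra map on $W$.

\subsection{The setoid of extensional trees}

The following is the relation of~\cite[Definition~3.1]{Emm21}, phrased in
terms of $\doteq$.

\begin{dfn}\label{def:match}
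Two trees \emph{match}, written $w\sim w'$, if they have equal roots and
matching subtrees on equal branches:
\begin{equation}\tag{M}\label{eq:M}
\wsup\,a\,f\sim\wsup\,a'\,f'
\ \longleftrightarrow\
(a\approx a')\times
\prod_{b:B\,a}\ \prod_{b':B\,a'}\big(b\doteq b'\to f\,b\sim f'\,b'\big).
\end{equation}
A tree $w$ is \emph{extensional} if $w\sim w$.

Formally, $\sim$ is the dependent W-type indexed by $\T\times\T$ with
\begin{align*}
N(w,w')&\coloneqq \node\,w\approx\node\,w',\\
Br((w,w'),\_)&\coloneqq
  \textstyle\sum_{b:B(\node\,w)}\sum_{b':B(\node\,w')}b\doteq b',\\
ar((w,w'),\_,(b,b',\_))&\coloneqq(\ist_w\,b,\ \ist_{w'}\,b'),
\end{align*}
and \eqref{eq:M} is \eqref{eq:dw} after currying.
\end{dfn}

\begin{lmm}\label{lem:euclid}
Matching is Euclidean: if $w\sim w'$ and $w\sim w''$, then $w'\sim w''$.
\end{lmm}

\begin{proof}
We use induction on $w\equiv\wsup\,a\,f$, with $w'$ and $w''$ universally
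quantified. Let $w'\equiv\wsup\,a'\,f'$ and $w''\equiv\wsup\,a''\,f''$.
By \eqref{eq:M} we have $a'\approx a\approx a''$. Suppose that $b':B\,a'$
and $b'':B\,a''$ satisfy $b'\doteq b''$. Lemma~\ref{lem:br} gives $b:B\,a$
with $b\doteq b'$, and hence $b\doteq b''$. Then $f\,b\sim f'\,b'$ and
$f\,b\sim f''\,b''$ by \eqref{eq:M}, so $f'\,b'\sim f''\,b''$ by the
inductive hypothesis. Thus $w'\sim w''$ by \eqref{eq:M}.
\end{proof}

\begin{dfn}\label{def:W}
The \emph{setoid $W$ of extensional trees} is given by
\[
|W|\coloneqq\sum_{w:\T}w\sim w
\qquad\text{and}\qquad
z\approx z'\ \coloneqq\ \tr\,z\sim\tr\,z',
\]
where $\tr:|W|\to\T$ is the first projection.
\end{dfn}

This relation is reflexive by construction and Euclidean by
Lemma~\ref{lem:euclid}, so it is an equivalence relation. Indeed,
$z\approx z'$ and $z\approx z$ give $z'\approx z$. If also $z'\approx z''$,
then $z'\approx z$ and $z'\approx z''$ give $z\approx z''$.

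\subsection{Construction of the algebra map}

For $(a,e)$ and $(a',e')$ in $\Pf W$, Lemma~\ref{lem:poly} and \eqref{eq:M}
show that
\[
(a,e)\approx(a',e')
\ \longrightarrow\
\wsup\,a\,(\tr\circ e)\sim\wsup\,a'\,(\tr\circ e').
\]
Taking the two pairs to be the same, we see that $\wsup\,a\,(\tr\circ e)$ is
an extensional tree. So it defines an element $\s(a,e):W$, and the displayed
implication says that $\s$ is extensional. We thus have an algebra
\[
\s:\Pf W\To W,\qquad \tr(\s(a,e))\equiv\wsup\,a\,(\tr\circ e).
\]

\begin{lmm}\label{lem:sub}
Let $w\equiv\wsup\,a\,f$ and $p:w\sim w$. Then $f\,b\sim f\,b'$ whenever
$b\approx b'$ in $B\,a$. Hence every $f\,b$ is extensional, and $f$ lifts to
a function $f_p:B\,a\To W$ with $\tr(f_p\,b)\equiv f\,b$. Moreover
$(w,p)\approx\s(a,f_p)$.
\end{lmm}

\begin{proof}
The first claim follows from \eqref{eq:M} and
Lemma~\ref{lem:br}(\ref{br:eq}). It gives the proof of $f\,b\sim f\,b$ needed
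to define $f_p\,b$, and also the extensionality of $f_p$. Finally,
$\tr(\s(a,f_p))\equiv w$, so $p$ itself proves the last claim.
\end{proof}

\section{Initiality of the algebra of extensional trees}
\label{sec:init}

Fix an algebra $c:\Pf C\To C$. We show that an extensional tree has exactly
one value in $C$, and that the algebra morphisms are the functions that
return it. The main theorem is then immediate.

\subsection{Values of trees}

\begin{dfn}\label{def:val}
An element $x:C$ is a \emph{value} of a tree $w:\T$, written $w\val x$, if
it results from applying $c$ to an extensional choice of values for the
immediate subtrees of $w$:
\begin{equation}\tag{V}\label{eq:V}
\wsup\,a\,f\val x
\ \longleftrightarrow\
\sum_{k:B\,a\To C}\Big(\big(x\approx c(a,k)\big)\times
\prod_{b:B\,a}f\,b\val k\,b\Big).
\end{equation}

Formally, $\val$ is the dependent W-type indexed by $\T\times|C|$ with
\begin{align*}
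N(w,x)&\coloneqq\textstyle\sum_{k:B(\node\,w)\To C}\,x\approx c(\node\,w,k),\\
Br((w,x),\_)&\coloneqq|B(\node\,w)|,\\
ar((w,x),(k,\_),b)&\coloneqq(\ist_w\,b,\ k\,b),
\end{align*}
and \eqref{eq:V} is \eqref{eq:dw} after reassociating the sums.
\end{dfn}

\begin{lmm}\label{lem:eval}
For every extensional tree $w$ there is $x:C$ such that
\begin{enumerate}
\item\label{ev:ex} $w\val x$, and
\item\label{ev:un} for all $w':\T$ and $x':C$, if $w\sim w'$ and $w'\val x'$
then $x\approx x'$.
\end{enumerate}
\end{lmm}

\begin{proof}
We use induction on $w:\T$, into the small type
\[
w\sim w\ \longrightarrow\ \sum_{x:C}\Big((w\val x)\times
\prod_{w':\T}\ \prod_{x':C}
\big(w\sim w'\to w'\val x'\to x\approx x'\big)\Big).
\]
Let $w\equiv\wsup\,a\,f$ be extensional. Each $f\,b$ is extensional by
Lemma~\ref{lem:sub}. So the inductive hypothesis provides a function term
$k:|B\,a|\to|C|$ such that, for every $b:B\,a$, we have $f\,b\val k\,b$ and
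\begin{equation}\label{eq:IH}
\text{if $f\,b\sim v$ and $v\val y$, then $k\,b\approx y$}
\qquad(v:\T,\ y:C).
\end{equation}

If $b\approx b'$, then $f\,b\sim f\,b'$ by Lemma~\ref{lem:sub}, and
$f\,b'\val k\,b'$. Hence $k\,b\approx k\,b'$ by \eqref{eq:IH}. Thus $k$ is
extensional and we may put $x\coloneqq c(a,k)$. Condition (\ref{ev:ex})
holds by \eqref{eq:V}.

For (\ref{ev:un}), let $w'\equiv\wsup\,a'\,f'$ satisfy $w\sim w'$ and
$w'\val x'$. By \eqref{eq:V} there is $k':B\,a'\To C$ with
$x'\approx c(a',k')$ and $f'\,b'\val k'\,b'$ for all $b'$. By \eqref{eq:M} we
have $a\approx a'$ and, whenever $b\doteq b'$, also $f\,b\sim f'\,b'$, so
that $k\,b\approx k'\,b'$ by \eqref{eq:IH}. Therefore $(a,k)\approx(a',k')$
by Lemma~\ref{lem:poly}, and $x\equiv c(a,k)\approx c(a',k')\approx x'$.
\end{proof}

For $z:W$, let $\eval\,z:C$ be the element that Lemma~\ref{lem:eval} assigns
to the extensional tree $\tr\,z$. Condition (\ref{ev:ex}), and condition
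(\ref{ev:un}) with $w'\coloneqq\tr\,z$, give
\begin{equation}\label{eq:eval}
\tr\,z\val\eval\,z
\qquad\text{and}\qquad
\prod_{x:C}\big(\tr\,z\val x\ \to\ \eval\,z\approx x\big).
\end{equation}
If $z\approx z'$, then condition (\ref{ev:un}) with $w'\coloneqq\tr\,z'$ and
$x'\coloneqq\eval\,z'$ gives $\eval\,z\approx\eval\,z'$. So we have a
function $\eval:W\To C$.

\subsection{Characterisation of algebra morphisms}

The next statement takes the place of the characterisation by telescopic
families in~\cite[Theorem~4.18]{Emm21}.

\begin{prp}\label{prop:char}
A function $g:W\To C$ is an algebra morphism from $(W,\s)$ to $(C,c)$ if and
only if $\tr\,z\val g\,z$ for every $z:W$.
\end{prp}

\begin{proof}
Let $g$ be a morphism. We prove $\prod_{p:w\sim w}w\val g(w,p)$ by induction
on $w\equiv\wsup\,a\,f$. Given $p$, let $f_p$ be as in Lemma~\ref{lem:sub}.
The inductive hypothesis gives $f\,b\val g(f_p\,b)$ for every $b$, and
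\[
g(w,p)\approx g(\s(a,f_p))\approx c(a,g\circ f_p).
\]
So $w\val g(w,p)$ by \eqref{eq:V} with $k\coloneqq g\circ f_p$.

Conversely, suppose that $\tr\,z\val g\,z$ for all $z$, and let
$(a,e):\Pf W$. Then $g(\s(a,e))$ is a value of $\tr(\s(a,e))$. So is
$c(a,g\circ e)$, by \eqref{eq:V} with $k\coloneqq g\circ e$. By
\eqref{eq:eval} both are equal to $\eval(\s(a,e))$. Hence
$g\circ\s\approx c\circ\Pf g$.
\end{proof}

\subsection{Initiality}

\begin{thr}\label{thm:init}
Let $B$ be any setoid family over any setoid $A$. Then $(W,\s)$ is an initial
algebra for $\Pf_B$. Consequently, every polynomial endofunctor on $\Std$
has an initial algebra.
\end{thr}

\begin{proof}
Let $(C,c)$ be an algebra. By Proposition~\ref{prop:char} and the first half
of \eqref{eq:eval}, the function $\eval$ is a morphism from $(W,\s)$ to
$(C,c)$. By the same proposition and the second half of \eqref{eq:eval},
every morphism is equal to $\eval$.

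Now let $i$ be a natural isomorphism from an endofunctor $Q$ to $\Pf_B$.
Given $d:QC\To C$, put $c\coloneqq d\circ i_C^{-1}$. For $g:W\To C$,
naturality gives $d\circ Qg\approx c\circ\Pf_B\,g\circ i_W$. Since $i_W$ is
invertible, $g$ is a morphism from $(W,\s\circ i_W)$ to $(C,d)$ exactly when
it is a morphism from $(W,\s)$ to $(C,c)$. So $(W,\s\circ i_W)$ is an
initial algebra for $Q$.
\end{proof}

\begin{rmk}\label{rem:large}
The three inductions, in Lemma~\ref{lem:euclid}, Lemma~\ref{lem:eval} and
Proposition~\ref{prop:char}, are all on the ordinary W-type $\T$. The
relations $\sim$ and $\val$ enter only through the logical equivalences
\eqref{eq:M} and \eqref{eq:V}. If one has ordinary W-types with elimination
into the universe, these equivalences can be read as definitions by recursion
on the left-hand tree, with values in $\T\to\U$ and $|C|\to\U$ respectively.
The same proof therefore gives Theorem~\ref{thm:init} in that theory, without
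dependent W-types.
\end{rmk}

\end{document}
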